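# Perturbed Coarse-to-Fine Dynamic Programming: Exact Change Point Estimation in Almost Linear Time for General Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamic programming computes the $\ell_0$-penalized change point estimator by fitting the model on order $n^2$ intervals. For general models with few change points, the known fast methods give up exactness. We introduce Perturbed Coarse-to-Fine Dynamic Programming (PCDP), a randomized algorithm that treats model fitting as a black box. For every loss and every data sequence, it returns an exact optimal partition into at most $k$ segments with high probability. On piecewise i.i.d. data, its total cost is that of one fit on the full sample, multiplied by a polynomial in $\log n$, $k$, the number of true changes and a complexity parameter of the model. No signal strength, minimal spacing or correct specification is required. We bound the complexity parameter for high-dimensional mean, regression and Gaussian graphical models, and for every real-analytic model with bounded parameters and data, including smooth neural networks. A lower bound shows that polynomial dependence on this parameter is unavoidable.

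## 1 Introduction

Penalized likelihood is a standard principle for dividing a time series into homogeneous segments. It applies to any model that can be fitted on an interval, and it selects all change points jointly. Its main drawback is the cost of the optimization.

We observe $Z_1,\dots,Z_n$. A model consists of a parameter set $\Theta$, real-valued losses $\ell_\theta(z)$ and a real-valued penalty $\mathrm{pen}(\theta)$. The penalty includes the constant $\gamma$ charged per segment and any regularizer. For an integer interval $I$, put
$$
\mathcal L_I(\theta)=\mathrm{pen}(\theta)+\sum_{i\in I}\ell_\theta(Z_i),\qquad \mathcal F(I)=\min_{\theta\in\Theta}\mathcal L_I(\theta).
$$
Given $2\le k\le n$, the goal is to find a partition $\mathcal P$ of $(0,n]$ into intervals that attains
$$
V=\min_{|\mathcal P|\le k}\ \sum_{I\in\mathcal P}\mathcal F(I). \tag{1}
$$
This is the usual $\ell_0$-penalized estimator whenever that estimator has at most $k$ segments. Vanilla dynamic programming (DP) solves (1) with order $n^2$ fits, which involve order $n^3$ observations in total.

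Li, Wang and Rinaldo (2023) asked for a single methodology that keeps the accuracy of DP at almost linear cost. Their algorithm, DCDP, runs DP on a coarse grid and then refines locally. It is almost linear when the change points are order $n$ apart. Its accuracy is established for three linear-type models under signal-to-noise ratio (SNR) conditions. The authors name two open directions: covering other models, such as neural networks, and weakening the SNR conditions.

We show that the exact minimizer itself can be computed in almost linear time. Speed then requires no SNR condition, and the accuracy is that of (1). Our contributions are as follows.

- PCDP solves (1) with probability at least $1-n^{-4}$ on **every input** (Theorem 3.1).
- On piecewise i.i.d. data with $K$ changes, it costs as much as $\mathrm{poly}(k,K,A,\log n)$ fits on the full sample, where $A$ measures the complexity of the model (Theorem 3.4). The **jump sizes, spacings and penalty are arbitrary**.
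- In the three models of Li et al. (2023), $A$ is polynomial in the number of active parameters and in $\log(p\vee n)$. In any fixed analytic model, such as logistic regression or a smooth neural network, $A=O(\sqrt{\log n})$. These last models have no low-dimensional sufficient statistics to update, and the total size of the fits falls from order $n^3$ to $n\,\mathrm{polylog}(n)$ for bounded $k$ and $K$.

**Structure of the paper.** Section 2 describes PCDP. Section 3 states the guarantees and applies them to specific models. Section 4 discusses limitations. All proofs are in the appendix.

**Relevant literature.** Exact DP goes back to Bellman (1961), Auger and Lawrence (1989) and Jackson et al. (2005). PELT (Killick et al., 2012) needs a linear expected number of cost evaluations when the number of changes grows linearly with $n$, but prunes little when changes are few. Functional, dual and convex hull pruning (Maidstone et al., 2017; Runge et al., 2025; Romano et al., 2026) are empirically quasi-linear for exponential families with very few parameters. For a single change in a $p$-variate exponential family, Pishchagina et al. (2023) show that order $\log^p n$ candidates remain on i.i.d. data. These three kinds of pruning rely on low-dimensional structure.

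A second line of work saves fits by giving up the exact minimizer. Besides DCDP, it includes seeded binary segmentation (Kovács et al., 2023), optimistic search (Kovács et al., 2024) and Reliever (Qian et al., 2025). We are not aware of an earlier almost linear time guarantee for solving (1) in general models.

PCDP uses several existing ideas. Refining a lower bound along its current best path is the coarse-to-fine DP of Raphael (2001), which needs problem-specific lower bounds. Reusing a fit from a slightly smaller interval is the idea behind Reliever. That a random perturbation of the loss is optimistic with constant probability is familiar from bandit algorithms (Kveton et al., 2019; Janz et al., 2024). Our exchange argument is in the spirit of the isolation lemma (Mulmuley et al., 1987) and backwards analysis (Seidel, 1993). The new ingredients are a multiscale perturbation that gives valid lower bounds for arbitrary losses and data, and a proof that only a few refinements occur.

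**Notation.** We write $(s,t]=\{s+1,\dots,t\}$, $\Lambda=\lfloor\log_2n\rfloor+1$ and $q=\lceil10\log n\rceil$. For a function $f$, an index set $I$ and a weight vector $w$, put
$$
f(I)=\sum_{i\in I}f(Z_i),\qquad f(w)=\sum_iw_if(Z_i).
$$
The mean and standard deviation of $f$ under $P$ are $Pf$ and $\mathrm{sd}_P(f)$. For a random variable, $\|X\|_u=(\mathbb E|X|^u)^{1/u}$. Unless stated otherwise, $C$, $c$, $\lesssim$ and $O(\cdot)$ refer to absolute constants. Suprema are assumed measurable.

## 2 Methodology

**Access to the model.** For $\theta,\phi\in\Theta$, let $f_{\theta,\phi}=\ell_\theta-\ell_\phi$. We fix one of two choices of a minorant $h_{\theta,\phi}$.

- *General version:* $h_{\theta,\phi}=f_{\theta,\phi}$.
- *Convex version:* $h_{\theta,\phi}(z)=\langle\nabla_\phi\ell_\phi(z),\theta-\phi\rangle$. This requires $\Theta$ and $\mathrm{pen}$ to be convex, and $\ell$ to be convex and differentiable in $\theta$.

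In both versions, if $\phi$ minimizes $\mathcal L_J$, then
$$
h_{\theta,\phi}\le f_{\theta,\phi}\quad\text{and}\quad (f_{\theta,\phi}-h_{\theta,\phi})(J)\le\mathcal L_J(\theta)-\mathcal L_J(\phi). \tag{2}
$$
In the convex version, the second inequality is the first-order optimality condition at $\phi$.

A *fit* minimizes either $\mathcal L_J(\theta)$ or $\mathcal L_J(\theta)+h_{\theta,\phi}(w)$ over $\theta$. In the general version, this is a fit with signed observation weights. In the convex version, it is the original convex problem plus a linear term. We assume that the minima are attained and that ties are broken deterministically.

We measure cost by *work*. A fit is charged the number of observations it involves. Each evaluation of a loss, gradient or penalty, each arithmetic operation and each Gaussian draw is charged one.

**Cells and rectangles.** A *cell* of size $2^i$ is a nonempty set
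$$
\{j2^i,\dots,(j+1)2^i-1\}\cap\{0,\dots,n\}.
$$
Cells of different sizes are regarded as distinct. The *edge* of a cell $B$ is $B^\circ=(\min B,\max B]$. A *rectangle* is a product $R=B\times B'$ of cells with $\max B<\min B'$, and its *core* is $J=(\max B,\min B']$. If $(s,t)\in R$, then $(s,t]$ consists of $J$, a subinterval of $B^\circ$ and a subinterval of $B'^\circ$.

Let $Q\ge2$ and $d_i(s,t)=\lfloor t/2^i\rfloor-\lfloor s/2^i\rfloor$. The *level* of a pair $0\le s<t\le n$ is the largest $i\ge1$ with $d_i(s,t)\ge Q$, or $0$ if there is none. To a pair of level $i$ we assign the product of the cells of size $2^i$ containing $s$ and $t$. All pairs in this rectangle have level $i$, so these rectangles partition the set of pairs. We call this partition the *base tiling at resolution $Q$*.

**Randomized lower bounds.** For a rectangle $R=B\times B'$, let $\phi_R$ minimize $\mathcal L_J$. Draw $\lceil50\log n\rceil$ independent copies of
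$$
w=2\sqrt\Lambda\sum_Dg_D\mathbf 1_D. \tag{3}
$$
Here $D$ ranges over the dyadic integer intervals contained in $B^\circ$ or in $B'^\circ$, and the $g_D$ are independent standard Gaussians. The *bonus* of $R$ is
$$
\beta_R=\max_{\text{draws }w}\ \max_{\theta\in\Theta}\big\{\mathcal L_J(\phi_R)-\mathcal L_J(\theta)-h_{\theta,\phi_R}(w)\big\}\ \ge0. \tag{4}
$$
It costs one fit per draw, and it is zero when both sides of $R$ are single points. For $(s,t)\in R$, set
$$
\underline{\mathcal F}_R(s,t)=\mathcal L_{(s,t]}(\phi_R)-\beta_R. \tag{5}
$$

> **Algorithm 1: PCDP**
>
> **Input:** data $Z_1,\dots,Z_n$, the model, and $k$.
>
> For $Q=2,4,8,\dots$, start from the base tiling at resolution $Q$ with no cell marked, and repeat the following steps $Q+1$ times.
>
> 1. Compute $\phi_R$ and $\beta_R$ for each rectangle of the tiling not seen before.
> 2. Find a partition $\mathcal P$ with $|\mathcal P|\le k$ that minimizes the sum of the costs (5). Each interval uses its rectangle in the current tiling.
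> 3. If all intervals of $\mathcal P$ have bonus zero, **output** $\mathcal P$ and stop.
> 4. Take $(s,t]\in\mathcal P$ with the largest bonus. Let $R=B\times B'$ be its rectangle and let $(w,\theta)$ attain (4). With $f=f_{\theta,\phi_R}$ and $h=h_{\theta,\phi_R}$, compute the scores
> $$
> \sigma_B=|h(w\mathbf 1_{B^\circ})|\vee|f((s,\max B])|,\qquad \sigma_{B'}=|h(w\mathbf 1_{B'^\circ})|\vee|f((\min B',t])|.
> $$
> 5. Mark the side with the larger score. While some rectangle has a marked side, replace that side by its nonempty halves.

**Computational complexity of PCDP.** On each rectangle, (5) is a function of $s$ plus a function of $t$, which makes step 2 fast. Lemma A.2 shows that the stage at resolution $Q$ takes work $O(knQ^2\log^2n)$.

The main difficulty is to show that a small $Q$ suffices, even though the objective may have no pronounced minimum. We prove that whenever a cell is marked away from the true changes and the ends of the sample, moving one nearby block of observations would strictly lower $V$. Such a move preserves the distribution of the data, and a partition is affected by it only if it has a boundary nearby. Since a partition has fewer than $k$ boundaries, few places can admit an improving move (Lemma A.3).

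**Statistical accuracy.** Any guarantee for the minimizers of (1) holds for PCDP, with an additional failure probability of $n^{-4}$. The algorithm has no tuning parameters beyond those in (1).

## 3 Main Results

We begin with correctness, which needs no assumption on the data.

**Theorem 3.1.** *For every model and every sequence $Z_1,\dots,Z_n$, PCDP stops after work $O(kn^3\log^2n)$. With probability at least $1-n^{-4}$ over the weights (3), its output attains (1).*

The running time is analyzed in the following framework.

**Assumption 3.2.** The observations are independent. There are integers $0=\eta_0<\dots<\eta_{K+1}=n$ and laws $P_0,\dots,P_K$ such that $Z_i\sim P_r$ for all $i$ in the *regime* $(\eta_r,\eta_{r+1}]$.

**Assumption 3.3.** Let $\mathcal G=\{f_{\theta,\phi},h_{\theta,\phi}:\theta,\phi\in\Theta\}$. There is $A\ge\sqrt q$ such that, for each $P\in\{P_0,\dots,P_K\}$, we have $\mathcal G\subset L_2(P)$ and
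$$
\bigg\|\sup_{f\in\mathcal G}\frac{\big|\sum_{i=1}^mw_i\,(f(X_i)-Pf)\big|}{\mathrm{sd}_P(f)}\bigg\|_q\le A\|w\|_2
$$
for all $m\le n$ and $w\in\mathbb R^m$. Here $X_1,\dots,X_m$ are i.i.d. from $P$, and $0/0=0$.

Assumption 3.3 bounds the standardized empirical process of the loss differences. It involves one regime at a time, so it does not restrict the differences between regimes. It does not involve the penalty.

**Theorem 3.4.** *Under Assumptions 3.2 and 3.3, with probability at least $1-Cn^{-4}$, PCDP outputs an exact minimizer of (1) after work at most*
$$
C\,(K+1)^2k^{13}A^{12}\cdot n\log^{12}n .
$$

The algorithm does not need to know $A$ or $K$. The proofs of Theorems 3.1 and 3.4 are in Appendices A and B.

**Remark 3.5.** Suppose a fit on $m$ observations takes time $\tau(m)$, where $\tau(m)/m$ is nondecreasing and each unit operation takes time $O(\tau(n)/n)$. Then the total running time is $\mathrm{poly}(k,K,A,\log n)\cdot\tau(n)$.

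### 3.1 Changes in means, regression coefficients and precision matrices

**Proposition 3.6.** *Suppose $\mathcal G$ lies in a union of $N$ linear spaces of dimension at most $d$. Suppose also that, in each regime, every $f$ in these spaces has sub-exponential norm $\|f-Pf\|_{\psi_1}\le\nu\,\mathrm{sd}_P(f)$, where $\nu\ge1$. Then Assumption 3.3 holds with $A=C\nu(d+\log N+\log n)$.*

**Corollary 3.7.** *Suppose Assumption 3.2 holds with Gaussian laws $P_r$, whose means and covariances are arbitrary. Then Theorem 3.4 applies with the following values of $A$, where $x\in\mathbb R^p$ and $\mathfrak s\ge1$.*

| Model | Loss | Restriction on $\Theta$ | Order of $A$ |
|---|---|---|---|
| Mean | $\lVert x-\theta\rVert_2^2$ | at most $\mathfrak s$ nonzero entries | $\mathfrak s\log(p\vee n)$ |
| Regression | $(y-x^\top\theta)^2$ | at most $\mathfrak s$ nonzero entries | $\mathfrak s^2+\mathfrak s\log(p\vee n)$ |
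| Precision matrix | $x^\top\theta x-\log\det\theta$ | at most $\mathfrak s$ nonzero off-diagonal entries | $p+\mathfrak s\log(p\vee n)$ |

The proofs are in Appendix C. Dense models are covered by $\mathfrak s=p$ or $\mathfrak s=p^2$.

**Remark 3.8.** In the sparse mean model with a box constraint and a constant or $\ell_1$ penalty, a fit is solved coordinatewise by keeping the best $\mathfrak s$ coordinates. PCDP then runs in time $np\cdot\mathrm{poly}(\mathfrak s,k,K,\log(p\vee n))$, even when $p\gg n$. In sparse regression, a fit is a best subset problem, and the theorem bounds only the total size of these problems. Li et al. (2023) instead evaluate the unpenalized loss at a Lasso estimate, which is not a criterion of the form (1).

### 3.2 Changes in analytic models and neural networks

**Theorem 3.9.** *Let $\Theta$ and $\mathcal Z$ be compact subsets of Euclidean spaces, and let $(\theta,z)\mapsto\ell_\theta(z)$ be real-analytic on a neighborhood of $\Theta\times\mathcal Z$. Let $\mu$ be a probability measure with support $\mathcal Z$, and let $c_0>0$. For every law $P$ on $\mathcal Z$ with $P\ge c_0\mu$, the inequality in Assumption 3.3 holds with $A=C'\sqrt{\log n}$. The constant $C'$ depends only on $\ell$, $\Theta$, $\mu$ and $c_0$.*

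Taking $\mu=P_r$ in each regime covers all fixed laws with bounded support. The uniformity over $P\ge c_0\mu$ also covers jumps that shrink with $n$. In both cases, for bounded $k$ and $K$, PCDP solves (1) at the cost of polylogarithmically many full-sample fits. The proof is in Appendix C.

**Remark 3.10.** Examples include logistic and Poisson regression, and Gaussian mixtures with covariance eigenvalues bounded below. They also include any fixed network built from tanh, sigmoid, softplus, GELU or softmax layers, with squared or cross-entropy loss. Identifiability and nonsingular Fisher information are not needed. Using analytic geometry to control empirical processes in singular models is an idea we take from Watanabe (2009).

### 3.3 A lower bound

**Proposition 3.11.** *Consider an algorithm that accesses the model only through fits with signed observation weights and through evaluations at the returned parameters. Suppose it solves (1) for $k=3$ with probability at least $2/3$, for every model and every input. Then, for all large $n$, there are a model and an i.i.d. law satisfying Assumption 3.3 with $A=n^2$ on which its expected work is at least $cn^3$.*

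Thus vanilla DP is optimal in the absence of a complexity condition. In particular, the factor $A^{12}$ in Theorem 3.4 cannot be replaced by $A^{o(1)}$. The proof is in Appendix D.

## 4 Discussion

For a broad class of models, exactness and almost linear time are compatible in change point estimation. The reason is the exchangeability of the data within regimes, which is available even when the changes are too weak to detect.

The result has three limitations. First, the exponents in Theorem 3.4 are large. The bound is $n^{1+o(1)}$ only when $k$, $K$ and $A$ are $n^{o(1)}$, and we have not tested the algorithm numerically. Second, fits are assumed to be exact. For nonconvex models, the theorem reduces segmentation to fitting but does not make fitting easy. Third, Theorem 3.9 has a nonexplicit constant and does not cover ReLU networks. Removing the dependence on $k$ and $K$, and allowing temporal dependence, remain open.

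# Appendix

Appendix A contains three lemmas that hold for every loss, together with the proof of Theorem 3.1. Appendix B proves Theorem 3.4. Appendix C treats the specific models, and Appendix D proves the lower bound. Throughout, we regard the weights (3) as drawn in advance for every possible rectangle, independently of the data.

## A Fundamental lemmas

**Lemma A.1 (Validity of the lower bounds).** *Fix the data. With probability at least $1-n^{-4}$, we have $\underline{\mathcal F}_R(s,t)\le\mathcal F((s,t])$ for every rectangle $R$ and every $(s,t)\in R$.*

*Proof.* Fix $R$ and $(s,t)$. Let $\theta$ minimize $\mathcal L_{(s,t]}$, and put $h=h_{\theta,\phi_R}$ and $E=(s,t]\setminus J$. None of these depends on the weights.

The set $E$ consists of at most two intervals. It is therefore a disjoint union of at most $4\Lambda$ of the dyadic intervals in (3). By Cauchy–Schwarz,
$$
h(E)^2\le4\Lambda\sum_Dh(D)^2=\mathrm{Var}(h(w)).
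$$
Since $h(w)$ is a centered Gaussian, each draw satisfies $h(w)\le h(E)$ with probability at least $0.15$. For such a draw, (2) gives
$$
\begin{aligned}
\mathcal L_{(s,t]}(\phi_R)-\mathcal F((s,t])&=\mathcal L_J(\phi_R)-\mathcal L_J(\theta)-f_{\theta,\phi_R}(E)\\
&\le\mathcal L_J(\phi_R)-\mathcal L_J(\theta)-h(w)\le\beta_R.
\end{aligned}
$$
There are at most $n^2\Lambda^2\le n^4$ choices of $(R,s,t)$, and $0.85^{50\log n}\le n^{-8}$. A union bound completes the proof. ∎

**Lemma A.2 (Complexity of a stage).** *The stage at resolution $Q$ takes work $O(knQ^2\Lambda^2)$. A rectangle in this stage with a side of size $b\ge2$ has a core of length at least $(Q-1)b$.*

*Proof.* A base rectangle of level $i$ satisfies $d_i\le2d_{i+1}+1\le2Q-1$. Hence there are $O(nQ2^{-i})$ of them. Each has sides of size $2^i$ and involves at most $2Q2^i$ observations. If $i\ge1$, then $d_i\ge Q$, so its core has length at least $(Q-1)2^i$. Splitting only enlarges cores, which proves the second claim.

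At most $Q+1$ cells are marked in the stage. Suppose the two sides of a base rectangle contain $a$ and $a'$ marked cells. Then at most $(2a+1)(2a'+1)$ rectangles ever descend from it. Each cell is a side of at most $4Q$ base rectangles, so splitting creates $O(Q^2)$ extra rectangles per level.

Rectangles of level $0$ are never split, and a level $i\ge1$ occurs only if $Q2^i\le n$. Thus $O(nQ2^{-i})$ rectangles descend from level $i$ in total. Summing over levels, the rectangles involve $O(nQ^2\Lambda)$ observations and have total side length $O(nQ\Lambda)$.

Each rectangle needs $O(\Lambda)$ fits, so step 1 costs $O(nQ^2\Lambda^2)$ over the stage. Within this cost, partial sums give a decomposition $\underline{\mathcal F}_R(s,t)=u_R(s)+v_R(t)$. The best cost $G_j(t)$ of dividing $(0,t]$ into $j$ intervals satisfies
$$
G_j(t)=\min_{R=B\times B':\ t\in B'}\Big\{v_R(t)+\min_{s\in B}\big[G_{j-1}(s)+u_R(s)\big]\Big\}.
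$$
The inner minimum is computed once per rectangle. Steps 2–5 therefore cost $O(knQ\Lambda)$ per repetition, and there are at most $Q+1$ repetitions. ∎

*Proof of Theorem 3.1.* Once $Q>n$, all cells in the tiling are single points and all bonuses vanish. The algorithm therefore stops with $Q\le2n$, and Lemma A.2 bounds the work.

On the event of Lemma A.1, the minimum in step 2 is at most $V$. The output has zero bonuses, so this minimum equals the sum of $\mathcal L_I(\phi_R)$ over its intervals. This sum is at least $\sum_{I\in\mathcal P}\mathcal F(I)$. Hence $\mathcal P$ attains $V$. ∎

Write $V(z)$ for the value of (1) on a sequence $z$. A partition *cuts* an interval $W$ if $W$ is not contained in one of its segments. If a partition does not cut $W$, then permuting the observations in $W$ leaves its cost unchanged.

**Lemma A.3 (Exchange lemma).** *Suppose Assumption 3.2 holds. Let $W_1,\dots,W_N$ be fixed disjoint intervals, each contained in a regime. For each $j$, fix a set of at most $m$ permutations of $W_j$, called moves. Call $W_j$ active if one of its moves $\pi$ satisfies $V(\pi Z)<V(Z)$. Then, with probability at least $1-e^{-q}$, fewer than $6k^2mq$ intervals are active.*

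*Proof.* For a set $S$ of moves in distinct intervals, let $\pi_S$ be their product. These moves commute. Call $S$ *stable for $z$* if $V(\pi_{S'}z)<V(z)$ for every nonempty $S'\subset S$. Let $Y$ be the number of sets of size $q$ that are stable for $Z$.

**Step 1: $\mathbb EY\le(km)^q$.** Each $\pi_S$ preserves the law of $Z$. Hence $\mathbb EY=\mathbb E\,N_q(Z)$, where
$$
N_r(z)=\#\{S:\ |S|=r,\ S\text{ is stable for }\pi_S^{-1}z\}.
$$
We show by induction that $N_r(z)\le(km)^r$ for every $z$. The case $r=0$ is trivial.

Fix an optimal partition for $z$, and let $S$ be counted by $N_r(z)$ with $r\ge1$. Stability gives $V(z)<V(\pi_S^{-1}z)$. The fixed partition must therefore cut the interval of some move $\pi\in S$. It cuts at most $k-1$ intervals, so there are at most $km$ possibilities for $\pi$.

The set $S'=S\setminus\{\pi\}$ is stable for $\pi_S^{-1}z=\pi_{S'}^{-1}(\pi^{-1}z)$. It is therefore counted by $N_{r-1}(\pi^{-1}z)$, which completes the induction.

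**Step 2: many active intervals give many stable sets.** For each active $W_j$, choose a move $\pi_j$ and a partition $\mathcal P_j$ with at most $k$ segments whose cost on $\pi_jZ$ is below $V(Z)$. Join two distinct active indices $j,j'$ if $\mathcal P_j$ cuts $W_{j'}$ or $\mathcal P_{j'}$ cuts $W_j$.

A subgraph on $v$ vertices has at most $(k-1)v$ edges. The graph is therefore $(2k-2)$-degenerate and can be colored with $2k$ colors. If at least $6k^2mq$ intervals are active, it has an independent set of size $3kmq$.

Let $S'$ be a nonempty set of chosen moves from this independent set, and let $\pi_j\in S'$. The partition $\mathcal P_j$ cuts none of the intervals of the other moves in $S'$. Its cost on $\pi_{S'}Z$ thus equals its cost on $\pi_jZ$, which is below $V(Z)$. So every subset of these moves is stable, and
$$
Y\ge\binom{3kmq}{q}\ge(3km)^q.
$$
By Step 1 and Markov's inequality, this has probability at most $3^{-q}$. ∎

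## B Running time

We may assume $A\le n$, since otherwise Theorem 3.1 gives the stated bound. Set
$$
M=\lceil C_1A^2\rceil,\qquad T=\lceil C_2k^2A^2\Lambda^3\rceil,
$$
where $C_1$ and $C_2$ are sufficiently large absolute constants. For each cell size $b\le n$, put $L=Tb$ and $H=ML$, and define the following objects.

- The *rows* are the intervals $U_j=(jH,(j+1)H]$. Each consists of $M$ consecutive *blocks* of length $L$.
- The *windows* are the intervals $W_j=\bigcup_{|i-j|\le k}U_i$, for $0\le j\le n/H$.
- A *transfer* in $W_j$ is specified by $\epsilon\in\{-1,1\}$, $a\in\{1,\dots,k\}$ and a block in one of the rows $U_{j+\epsilon}$ and $U_{j-\epsilon a}$. It removes that block and reinserts it immediately in front of the other row, shifting the observations in between. This gives at most $4kM$ permutations of $W_j$.

A window is *exceptional* if it is not contained in a regime, or if one of its transfers strictly lowers $V$. Since $b$ divides $H$, each cell of size $b$ lies in a unique set $[jH,(j+1)H)$. We call the cell *exceptional* if $W_j$ is. These notions depend on the data but not on the run of the algorithm.

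*Proof of Theorem 3.4.* Fix $b$. A window not contained in a regime straddles one of $\eta_0,\dots,\eta_{K+1}$, so there are at most $(2k+1)(K+2)$ such windows.

Windows whose indices are congruent modulo $2k+1$ are disjoint. Apply Lemma A.3, with $m=4kM$, to the remaining windows in each residue class and for each $b$. With probability at least $1-Cn^{-4}$, there are at most $C(kK+k^4Mq)$ exceptional windows for every $b$.

Each window accounts for at most $MT$ cells, and there are $\Lambda$ sizes. The number of exceptional cells is therefore at most
$$
Q_*=C(K+1)k^6A^6\log^5n.
$$
We take $C$ large enough that $Q_*\ge2MT+1$.

Now intersect with the events of Lemmas A.1 and B.1, and consider the first stage with $Q\ge Q_*$. By Lemma B.2, it marks only exceptional cells. Each repetition that does not stop marks a new cell, so the algorithm stops within this stage if it has not stopped earlier. By Lemma A.2, the total work is $O(knQ_*^2\Lambda^2)$, which is the stated bound. Correctness follows from Theorem 3.1. ∎

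### B.1 Technical lemmas

Within a regime with law $P$, define the seminorms
$$
\rho_m(f)=\sqrt m\,\mathrm{sd}_P(f)+m|Pf|.
$$
They are nondecreasing in $m$ and satisfy $\rho_{Tm}\ge\sqrt T\rho_m$. Write $x_+$ and $x_-$ for the positive and negative parts of $x$.

**Lemma B.1 (Deviation bounds).** *With probability at least $1-Cn^{-4}$, the following hold for every $f\in\mathcal G$, every regime and every cell size $b\le n$.*

**a.** *For every interval $I$ in the regime, $|f(I)|\le eA\rho_{|I|}(f)$.*

**b.** *For every rectangle, each of its draws $w$, and each side $B$ of size $b$ whose edge lies in the regime,*
$$
|f(w\mathbf 1_{B^\circ})|\le C_0A\Lambda^{3/2}\rho_b(f).
$$
*The absolute constant $C_0$ does not depend on $C_1$ or $C_2$.*

**c.** *For all rows $U,U'$ in the regime, possibly equal, with sums taken over their blocks,*
$$
\frac{\rho_L(f)}{24}\le\frac1M\sum_{I\subset U}f(I)_++\frac1M\sum_{I\subset U'}f(I)_-\le2\rho_L(f).
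$$

*Proof.* Fix a weight vector $w$ supported in the regime. By Assumption 3.3 and Markov's inequality, with probability at least $1-n^{-10}$,
$$
|f(w)|\le eA\|w\|_2\,\mathrm{sd}_P(f)+\Big|\sum_iw_i\Big|\,|Pf|\qquad\text{for all }f\in\mathcal G. \tag{6}
$$

**Step 1.** Taking $w=\mathbf 1_I$ and a union bound gives **a**.

For **b**, each coordinate of (3) has variance at most $4\Lambda^2$. The sum of the coordinates over $B^\circ$ has variance $4\Lambda\sum_{D\subset B^\circ}|D|^2\le8\Lambda b^2$. With probability at least $1-Cn^{-4}$, all draws therefore satisfy
$$
\|w\mathbf 1_{B^\circ}\|_2\le C\Lambda^{3/2}\sqrt b,\qquad\Big|\sum_{i\in B^\circ}w_i\Big|\le C\Lambda b.
$$
Condition on the weights and apply (6) to these $O(n^2\log n)$ vectors.

**Step 2.** We claim that, for a block $I$ in the regime,
$$
\rho_L(f)/12\le\mathbb E|f(I)|\le\rho_L(f). \tag{7}
$$
The upper bound is immediate. For the lower bound, let $\xi=f(Z_i)-Pf$ and $v=\mathrm{sd}_P(f)$. Assumption 3.3 with $m=1$ gives $\|\xi\|_q\le Av$. Splitting at $|\xi|=eAv$ and using $A\le n$,
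$$
\mathbb E\xi^4\le(eA)^2v^4+(eA)^4e^{-q}v^4\le9A^2v^4.
$$
Since $L\ge A^2$, the centered block sum has fourth moment at most $3L^2v^4+9LA^2v^4\le12L^2v^4$. Hence $\|f(I)\|_4\le2\rho_L(f)$, while $\|f(I)\|_2\ge\rho_L(f)/\sqrt2$. Hölder's inequality, in the form $\|X\|_2^3\le\|X\|_1\|X\|_4^2$, gives (7).

**Step 3.** Functions with $\rho_L(f)=0$ vanish simultaneously on the observations of the regime, almost surely, by Assumption 3.3. For the others, put $X_I(f)=f(I)/\rho_L(f)$.

Let $\varepsilon_I$ be independent random signs. Symmetrization and contraction (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12) give
$$
\Big\|\sup_f\Big|\sum_{I\subset U}\big(X_I(f)_\pm-\mathbb EX_I(f)_\pm\big)\Big|\Big\|_q\le4\Big\|\sup_f\Big|\sum_{I\subset U}\varepsilon_IX_I(f)\Big|\Big\|_q\le4(A+\sqrt q)\sqrt M.
$$
For the last inequality, apply Assumption 3.3 to the centered part, conditionally on the signs. The corresponding weight vector has norm $\sqrt{ML}$. The means contribute at most $\|\sum_I\varepsilon_I\|_q\le\sqrt{qM}$.

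Choose $C_1$ so that $8eA/\sqrt M\le1/48$. By Markov's inequality and a union bound over rows and sizes, each row average of $f(I)_\pm$ is within $\rho_L(f)/48$ of its expectation, uniformly in $f$. Together with (7), this proves **c**. ∎

**Lemma B.2 (Marked cells are exceptional).** *On the events of Lemmas A.1 and B.1, every cell marked in a stage with $Q\ge2MT+1$ is exceptional.*

*Proof.* Use the notation of step 4 of the algorithm, with $\phi=\phi_R$ and $\beta=\beta_R>0$. Let $\sigma$ be the larger score. Let the marked side have size $b$ and lie in $[jH,(j+1)H)$. We may assume that $W_j$ is contained in a regime, and we take the seminorms $\rho$ in that regime. We must find a transfer that lowers $V$.

**Step 1: two nearly optimal solutions.** Since $\phi$ minimizes $\mathcal L_J$, (4) gives
$$
0<\beta\le\beta+\mathcal L_J(\theta)-\mathcal L_J(\phi)=-h(w)\le2\sigma. \tag{8}
$$
In particular $\sigma>0$, so the marked side has a nonempty edge and $b\ge2$.

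A *solution* is a partition with a parameter $\theta_I$ for each interval $I$, and its cost is $\sum_I\mathcal L_I(\theta_I)$. Give each interval of $\mathcal P$ the parameter fitted on the core of its rectangle. By Lemma A.1 and the maximality of $\beta$, this solution costs at most $V+k\beta\le V+2k\sigma$.

Replacing $\phi$ by $\theta$ on $(s,t]$ adds
$$
\mathcal L_J(\theta)-\mathcal L_J(\phi)+f((s,\max B])+f((\min B',t])\le4\sigma.
$$
Since $k\ge2$, both solutions cost at most $V+4k\sigma$.

**Step 2: two rows.** Let $\epsilon=1$ if $B$ is marked, and $\epsilon=-1$ if $B'$ is marked. By Lemma A.2, $|J|\ge(Q-1)b\ge2H$. Hence the row $U=U_{j+\epsilon}$ is contained in $J$.

The $k$ rows $U_{j-\epsilon a}$, $1\le a\le k$, are disjoint from $(s,t]$, and $\mathcal P$ cuts at most $k-1$ of them. So one of them, say $U'$, lies in a single other interval of $\mathcal P$. Let $\psi$ be the parameter of that interval. It is the same in both solutions.

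**Step 3: $\rho_L(f)\ge400k\sigma$.** The edge of the marked side lies in $U_j\subset W_j$. If the score is attained by its $f$ term, Lemma B.1**a** gives $\rho_L(f)\ge\sqrt T\sigma/(eA)$.

If the score is attained by its $h$ term, Lemma B.1**b** gives $\rho_L(h)\ge\sqrt T\sigma/(C_0A\Lambda^{3/2})$. By (2) and (8), we have $f-h\ge0$ and $(f-h)(J)\le2\sigma$. Applying Lemma B.1**c** to $f$ and to $h$, with both rows equal to $U\subset J$, we get
$$
2\rho_L(f)\ge\frac1M\sum_{I\subset U}|f(I)|\ge\frac1M\sum_{I\subset U}|h(I)|-2\sigma\ge\frac{\rho_L(h)}{24}-2\sigma.
$$
In both cases the claim follows when $C_2$ is large enough.

**Step 4: an improving transfer.** We have $f=f_{\theta,\psi}-f_{\phi,\psi}$. By the triangle inequality, some $\vartheta\in\{\theta,\phi\}$ makes $g=f_{\vartheta,\psi}$ satisfy $\rho_L(g)\ge200k\sigma$. Take the solution that uses $\vartheta$ on $(s,t]$. By Lemma B.1**c**, one of two cases occurs.

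- Some block $I\subset U$ has $g(I)\ge\rho_L(g)/48$. Move it in front of $U'$ and assign it to the segment with parameter $\psi$.
- Some block $I\subset U'$ has $g(I)\le-\rho_L(g)/48$. Move it in front of $U$ and assign it to the segment with parameter $\vartheta$.

Either move is a transfer in $W_j$. All other observations keep their segments. In the rearranged sequence the segments are again intervals, and they are nonempty because $M\ge2$. The cost falls by at least $200k\sigma/48>4k\sigma$, so it is strictly below $V$. Hence $W_j$ is exceptional. ∎

## C Specific models

*Proof of Proposition 3.6.* Equip each of the $N$ spaces, modulo functions that are constant $P$-almost surely, with the norm $\mathrm{sd}_P$. Its unit sphere has a $1/2$-net of size at most $5^d$. The supremum in Assumption 3.3 is almost surely at most twice the maximum over these nets.

For a fixed element $f$ of a net and $u\ge1$, Bernstein's inequality (Vershynin, 2018, Theorem 2.8.2) gives
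$$
\Big\|\sum_iw_i(f(X_i)-Pf)\Big\|_u\le C\nu u\|w\|_2.
$$
Take $u=q+\log(N5^d)$. The maximum then has $L_q$ norm at most $(N5^d)^{1/u}C\nu u\|w\|_2\le eC\nu u\|w\|_2$. ∎

*Proof of Corollary 3.7.* All functions in $\mathcal G$ are polynomials of degree at most two in a Gaussian vector. Hypercontractivity (Janson, 1997, Theorem 5.10) gives $\|f-Pf\|_u\le(u-1)\,\mathrm{sd}_P(f)$ for $u\ge2$, so $\nu\le C$. Now fix the union of the supports of $\theta$ and $\phi$.

- For means, the functions are affine in at most $2\mathfrak s$ coordinates. Thus $d\le2\mathfrak s+1$ and $N\le p^{2\mathfrak s}$.
- For regression, they are quadratic in $y$ and at most $2\mathfrak s$ coordinates. Thus $d\lesssim\mathfrak s^2$ and $N\le p^{2\mathfrak s}$.
- For precision matrices, they are spanned by $1$, the squares $x_a^2$ and at most $2\mathfrak s$ products $x_ax_{a'}$. Thus $d\le p+2\mathfrak s+1$ and $N\le p^{4\mathfrak s}$.

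Proposition 3.6 gives the stated values. ∎

For Theorem 3.9 we use two classical facts (Gunning and Rossi, 1965, Chapter II). The first is that the ring of holomorphic germs at a point of $\mathbb C^m$ is Noetherian. The second is Cartan's division theorem with bounds:

> Let $F_1,\dots,F_r$ be holomorphic on an open neighborhood $O$ of $u_0$. There are a neighborhood $O'\subset O$ of $u_0$ and a constant $C$ with the following property. Every bounded holomorphic $F$ on $O$ whose germ at $u_0$ lies in the ideal generated by the $F_j$ can be written on $O'$ as $F=\sum_jH_jF_j$, with $H_j$ holomorphic and $\sup_{O'}|H_j|\le C\sup_O|F|$.

*Proof of Theorem 3.9.* In this proof, constants may depend on $\ell$, $\Theta$, $\mu$ and $c_0$. We treat the families $f_{\theta,\phi}$ and $h_{\theta,\phi}$ separately. Write $g_u$ for either one, where $u=(\theta,\phi)$. Fix $z_0\in\mathcal Z$ and set
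$$
F(u,z)=g_u(z)-g_u(z_0),\qquad\mathcal N=\Big\{\frac{F(u,\cdot)}{\|F(u,\cdot)\|_\infty}:\ u\in\Theta^2,\ F(u,\cdot)\not\equiv0\Big\}.
$$
The ratio in Assumption 3.3 is unchanged by shifting and scaling $f$. It therefore suffices to consider $\mathcal N$.

**Step 1: covering numbers.** Fix $u_0\in\Theta^2$. By analyticity and compactness, the functions $F(\cdot,z)$, $z\in\mathcal Z$, extend holomorphically to a common complex neighborhood of $u_0$, with a common bound. By the Noetherian property, their germs lie in the ideal generated by finitely many of them, say $F(\cdot,z_1),\dots,F(\cdot,z_r)$. Cartan's theorem gives, on a neighborhood that does not depend on $z$,
$$
F(u,z)=\sum_{j=1}^rH_j(u,z)F(u,z_j),\qquad|H_j(u,z)|\le C.
$$
By Cauchy's estimates, the $H_j$ are Lipschitz in $u$ on a smaller ball, uniformly in $z$. For $u\in\Theta^2$ in that ball, the normalized function equals $\sum_j\alpha_jH_j(u,\cdot)$, where
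$$
\alpha_j=F(u,z_j)/\|F(u,\cdot)\|_\infty\in[-1,1].
$$
These functions lie in the image of a bounded finite-dimensional set of pairs $(u,\alpha)$ under a map that is Lipschitz for the sup norm. Finitely many such balls cover $\Theta^2$. Hence $\mathcal N$ has sup-norm covering numbers at most $(C/\delta)^C$ for $0<\delta\le1$.

**Step 2: variances.** By Step 1, the closure of $\mathcal N$ is compact in the space of continuous functions on $\mathcal Z$. Each of its elements vanishes at $z_0$ and has sup norm one, so it is nonconstant. Since $\mu$ has support $\mathcal Z$, each element has positive variance under $\mu$. By compactness, these variances are bounded below. As $P\ge c_0\mu$, every $g\in\mathcal N$ satisfies
$$
\mathrm{Var}_P(g)=\min_a\int(g-a)^2\,dP\ge c_0\mathrm{Var}_\mu(g)\ge c.
$$

**Step 3: chaining.** By Hoeffding's inequality, the process $g\mapsto\sum_iw_i(g(X_i)-Pg)$ has sub-Gaussian increments for the metric $C\|w\|_2\|g-g'\|_\infty$. Apply the tail form of Dudley's inequality (Vershynin, 2018, Theorem 8.1.6) to $\mathcal N\cup\{0\}$. By Step 1, the supremum of the absolute value of the process has $L_q$ norm at most $C\sqrt q\,\|w\|_2$. Dividing by the lower bound on the standard deviation from Step 2 completes the proof. ∎

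## D Lower bound

*Proof of Proposition 3.11.* Let the $Z_i$ be uniform on $\{1,\dots,N\}$, where $N=n^3$. Take
$$
\Theta=\mathbb R^N,\qquad\ell_\theta(z)=-2\theta_z,\qquad\mathrm{pen}(\theta)=\|\theta\|_2^2.
$$
Every function $f$ satisfies $\|f-Pf\|_\infty\le\sqrt N\,\mathrm{sd}_P(f)$. So Assumption 3.3 holds with $A=\sqrt{nN}=n^2$.

With probability at least $1-1/n$ the observations are distinct. Fix such a sample. The fit with observation weights $w$ has value $-\|w\|_2^2$, so every partition costs $-n$.

Consider the intervals $I=(s,t]$ with $0<s<t<n$ and $|I|\ge n/2$. There are at least $cn^2$ of them. For each one, define a modified model by lowering the penalty by $1/9$ at the single parameter $\theta=\mathbf 1_{\{Z_i:\,i\in I\}}$. Under weights $w$, this parameter has objective value
$$
-\|w\|_2^2+\|w-\mathbf 1_I\|_2^2-1/9.
$$
The modified model thus has the unique optimal partition $\{(0,s],I,(t,n]\}$. It gives the same answers as the original model until the algorithm requests a fit with $\|w-\mathbf 1_I\|_2\le1/3$.

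Run the algorithm on both models with the same random choices. On the original model, with probability at least $2/3$, it must either request such a fit or output this partition. Each fit and each output serves at most one $I$, and a fit that serves $I$ involves at least $n/2$ observations. Summing over $I$ shows that the expected work on the original model is at least $cn^3$. ∎
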